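\documentclass[reqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\GM}{GM}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Sharp IDS exponents at every coupling]{Sharpness of the exponent $1/(2\omega)$ for the integrated density of states at every supercritical coupling and every irrational frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $k\ge1$, every coupling $\lambda>1$ and every irrational frequency $\alpha$, we construct a real even trigonometric polynomial of degree $k$ such that, at the bottom of the spectrum, the Lyapunov exponent is $\log\lambda$, the acceleration is $k$, and the integrated density of states is no better than $1/(2k)$-H\"older. If $\log\lambda>2k\beta(\alpha)$, it is asymptotic there to $cE^{1/(2k)}$, with a power-saving error. If $\log\lambda<2k\beta(\alpha)$, it is not H\"older there, and no analytic potential has an outer edge with this Lyapunov exponent and exact local exponent $1/(2k)$. Ye and You obtained the exponent $1/(2k)$ for Diophantine frequencies and large coupling by a KAM iteration. We use the Brouwer degree instead, to factor the dual operator into first-order difference operators with positive weights.
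\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

Let $v$ be a real analytic function on $\T=\mathbb{R}/\Z$ and let $\alpha$ be irrational. The operators
\[
(H_{v,\theta}u)_n=u_{n+1}+u_{n-1}+v(\theta+n\alpha)u_n
\]
on $\ell^2(\Z)$ have a common spectrum $\Sigma$ and integrated density of states (IDS)
\[
N(E)=\int_\T\langle\delta_0,\mathbf 1_{(-\infty,E]}(H_{v,\theta})\delta_0\rangle\dd\theta .
\]
Write $A_{E,m}(\theta)$ for the $m$-step transfer matrix. The complexified Lyapunov exponent and Avila's acceleration \cite{Av} are
\[
L_\eta(E)=\lim_{m\to\infty}\frac1m\int_\T\log\|A_{E,m}(\theta+i\eta)\|\dd\theta,\qquad
\omega(E)=\lim_{\eta\downarrow0}\frac{L_\eta(E)-L_0(E)}{2\pi\eta},
\]
and we put $L(E)=L_0(E)$. If $q_n$ are the continued fraction denominators of $\alpha$, let
\[
\beta(\alpha)=\limsup_{n\to\infty}q_n^{-1}\log q_{n+1}\in[0,\infty].
\]
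This number vanishes for Diophantine frequencies.

Goldstein--Schlag \cite{GS01,GS08} proved that $N$ is H\"older where $L>0$, under a strong Diophantine condition. You \cite{You} conjectured that the exponent is $1/(2\omega)$. Han--Schlag \cite{HS1,HS2} obtained every smaller exponent for Diophantine frequencies, and they proved H\"older continuity whenever $L>4\omega\beta(\alpha)$ \cite{HS3}. Some arithmetic condition is needed, by the almost Mathieu examples of Avila--Last--Shamis--Zhou \cite{ALSZ}.

Ye--You \cite{YY} recently showed that $1/(2\omega)$ cannot be improved. For each $k$ and each Diophantine $\alpha$, they found an even trigonometric polynomial of degree $k$ with a supercritical outer edge at which $\omega=k$ and the increment of $N$ is comparable to $|E|^{1/(2k)}$. They perturb $\lambda(2\cos2\pi\theta-2)^k$ and tune its $k$ lower coefficients by a KAM scheme for the Aubry dual. The coupling $\lambda$ must exceed a threshold that depends on $k$ and on the Diophantine constants. The results we know for general $\lambda>1$ concern square-root behavior. See Li--You--Zhou \cite{LYZ}, together with duality, for the almost Mathieu operator, and Li--Wang--Wang--Zhou \cite{LWWZ} for perturbations of $2\lambda\cos2\pi k\theta$.

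It is therefore natural to ask for which Lyapunov exponents and which frequencies an edge of order $2k$ exists. If $v$ has degree $k$ and its top Fourier coefficient has modulus $\lambda$, then $\omega(E)=k$ forces $L(E)=\log\lambda$, by convexity in $\eta$. So the largest possible range of couplings is $\lambda>1$.

\subsection{Main results and proof strategy}

As in \cite{YY}, let $d^-(N,E_0)$ and $d^+(N,E_0)$ be the lower and upper limits of
\[
\frac{\log\bigl(N(E_0+r)-N(E_0-r)\bigr)}{\log(2r)}\qquad(r\downarrow0).
\]
If they coincide, their value is the \emph{exact local exponent} at $E_0$.

\begin{theorem}\label{t:main}
Let $k\ge1$, $\lambda>1$, and let $\alpha$ be irrational. There is a real polynomial
\begin{equation}\label{e:v}
v(\theta)=\lambda(2\sin\pi\theta)^{2k}+\sum_{j=0}^{k-1}v_j\cos2\pi j\theta
\end{equation}
with $\inf\Sigma=0$, $L(0)=\log\lambda$ and $\omega(0)=k$, for which the following hold.
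\begin{enumerate}
\item $\limsup_{E\downarrow0}E^{-1/(2k)}N(E)>0$.
\item If $\log\lambda>2k\beta(\alpha)$, there are $c,\nu>0$ such that
\[
N(E)=c\,E^{1/(2k)}\bigl(1+O(E^\nu)\bigr)\qquad(E\downarrow0).
\]
\item If $\log\lambda<2k\beta(\alpha)$, then $d^-(N,0)=0$.
\end{enumerate}
\end{theorem}

By (1), no H\"older exponent above $1/(2\omega)$ holds in general, whatever the frequency and however small the positive Lyapunov exponent. Part (2) covers all $\lambda>1$ when $\alpha$ is Diophantine, and it sharpens the two-sided bounds of \cite{YY} to an asymptotic formula. By the Thouless formula it also gives $L(-t)-L(0)\sim \pi c\,t^{1/(2k)}/\sin\frac{\pi}{2k}$ as $t\downarrow0$.

No other choice of potential can lower the threshold in (2).

\begin{theorem}\label{t:obs}
Let $v$ be real analytic, let $\alpha$ be irrational, and let $E_0$ be an outer edge of $\Sigma$ with $L(E_0)>0$. If $d^-(N,E_0)=d^+(N,E_0)=s\le1/2$, then $\beta(\alpha)\le sL(E_0)$.
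\end{theorem}

\begin{corollary}\label{c:iff}
Fix $k\ge1$ and an irrational $\alpha$. There is an analytic potential with an outer edge at which $L>0$, $\omega=k$ and the exact local exponent is $1/(2k)$ if and only if $\beta(\alpha)<\infty$. The Lyapunov exponent at such an edge can take every value above $2k\beta(\alpha)$, and no value below it.
\end{corollary}

On the transition line $\log\lambda=2k\beta(\alpha)$ we prove only part (1) of Theorem~\ref{t:main}. For $k=1$ this line is familiar from localization at completely resonant phases \cite{AJ,Liu}. We do not claim that $v$ is unique.

From \cite{YY} we take the reference polynomial and the idea of tuning $k$ coefficients on the dual side. We do the tuning at rational frequencies, where a degree argument writes the dual operator as a product of $2k$ first differences with positive weights. This is a periodic form of the P\'olya factorization of disconjugate operators; see Hartman \cite{Ha}. The arithmetic--geometric mean inequality then shows that the edge is at least as flat as the zero of $\lambda(2\sin\pi\theta)^{2k}$, a comparison in the spirit of Deift--Simon \cite{DS}. No small divisors enter, so the inequality passes to every irrational frequency.

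For the opposite inequality we count zeros of Dirichlet determinants, as in \cite{GS08,HS1}, using Lagrange interpolation as in \cite{J}. There are $2k$ zeros per site, and the flat well at $\theta=0$ uses all of them. Hence the well has order exactly $2k$ and there is no other well. A multiscale argument with Schur complements (compare \cite{FSW,CSZ}) then gives the asymptotics. When $\log\lambda<2k\beta(\alpha)$, the orbit stays in the well for many consecutive returns. A semiclassical eigenvalue count then rules out the power law, and this count applies to every analytic potential.

Section~2 collects preliminaries. Section~3 constructs $v$ and proves part (1). Section~4 gives the estimates at one scale, and Section~5 proves part (2). Section~6 proves Theorem~\ref{t:obs} and part (3).

\section{Preliminaries}

Let $(Su)_n=u_{n+1}$. Conjugating by $(-1)^n$, we work with
\[
H_\theta=v(\theta+n\alpha)-S-S^{-1},
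\]
which has the same IDS and Lyapunov exponents. We put $d=2k$.

The letter $q=q_n$ denotes a large denominator of $\alpha$. We write $X\preceq Y$ if $X\le e^{o(q)}Y$, and $X\ll Y$ if $X\le e^{-cq}Y$ for some $c>0$. Both relations are meant for $q\to\infty$, uniformly in phases, energies and sites. In particular, $\kappa\succeq1$ means that $\kappa$ is positive and decays at most subexponentially. Constants $c,C$ do not depend on $q$, and $X\asymp Y$ means $cY\le X\le CY$.

\subsection{Lyapunov exponents and the rotation}

The IDS is continuous, and at every phase it is the limit of the normalized eigenvalue counts on long intervals. If $\Sigma\subset[0,\infty)$, the Thouless formula gives
\begin{equation}\label{e:th}
L(-t)-L(0)=\int_0^\infty\frac{tN(E)}{E(E+t)}\dd E,\qquad t>0;
\end{equation}
see \cite{DF}. We also use the following results.

\begin{enumerate}
\item[(F1)] For $v$ in a space of trigonometric polynomials of fixed degree, $L(E)$ is jointly continuous in $(\alpha,v)$ at every point with $\alpha$ irrational. Rational frequencies are allowed in the approximation \cite[Theorem~1.5]{AJS}.
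\item[(F2)] $\limsup_{m\to\infty} m^{-1}\sup_{\theta\in\T}\log\|A_{E,m}(\theta)\|\le L(E)$ \cite{Fu}.
\item[(F3)] If $L(E)>0$, there are $c,C>0$ such that, for $m>Cq$, the set of $\theta\in\T$ with $\|A_{E,m}(\theta)\|\le e^{mL(E)/2}$ has measure at most $e^{-cq}$ \cite[Lemma~4]{BJ}.
\item[(F4)] For real $\theta$, the product $\prod_{0\le j<q}|2\sin\pi(\theta+j\alpha)|$ with its smallest factor omitted is at least $q^{-C}$ \cite[Lemma~9.7]{AJ}.
\end{enumerate}
With $\|x\|=\dist(x,\Z)$, we have $\|q_n\alpha\|<1/q_{n+1}$, $2\|q_{n+1}\alpha\|\le\|q_{n-1}\alpha\|$, and
\begin{equation}\label{e:sep}
\|j\alpha\|\ge\|q_{n-1}\alpha\|>\frac1{2q_n},\qquad 0<|j|<q_n .
\end{equation}

\subsection{Dirichlet determinants}

For integers $a<b$, let $(a,b)=\{a+1,\dots,b-1\}$. Let $D(a,b)=D(a,b;\theta,E)$ be the determinant of the restriction of $H_\theta-E$ to $(a,b)$, with $D(a,a+1)=1$ and $D(a,a)=0$. We abbreviate $D(a,b;\theta,0)$ to $D(a,b;\theta)$. The inverse of the restriction has entries
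\begin{equation}\label{e:G}
G_{(a,b)}(m,l)=D(a,m)D(l,b)/D(a,b),\qquad m\le l .
\end{equation}
There are two solutions $x,y$ of the eigenvalue equation with $D(a,b)=x_ay_b-x_by_a$. Hence
\begin{equation}\label{e:pl}
D(a,b')D(a',b)=D(a,a')D(b',b)+D(a,b)D(a',b'),\qquad a\le a'\le b'\le b .
\end{equation}
The determinants are entries of transfer matrices, up to sign. By (F2), continuity and submultiplicativity,
\begin{equation}\label{e:up}
|D(a,b;\theta,E)|\preceq e^{L(0)(b-a)},\qquad b-a\le Cq,\quad|\operatorname{Im}\theta|,|E|\le C/q .
\end{equation}
By Cauchy's estimate, each fixed derivative in $\theta$ and $E$ obeys the same bound.

For $R\ge1$, the Schur complement at the origin is
\[
F_R(\theta,E)=\frac{D(-R,R)}{D(-R,0)D(0,R)}=v(\theta)-E-G_{(0,R)}(1,1)-G_{(-R,0)}(-1,-1).
\]
For $R<R'$, \eqref{e:G} and \eqref{e:pl} give
\begin{equation}\label{e:diff}
F_R-F_{R'}=\frac{G_{(0,R')}(R,R)}{D(0,R)^2}+\frac{G_{(-R',0)}(-R,-R)}{D(-R,0)^2}.
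\end{equation}
Let $\chi_j(m)$ equal $D(m,j+q)/D(j,j+q)$ for $j\le m\le j+q$, equal $D(j-q,m)/D(j-q,j)$ for $j-q\le m\le j$, and vanish elsewhere. Then $\chi_j(j)=1$ and
\begin{equation}\label{e:hat}
(H_\theta-E)\chi_j=F_q(\theta+j\alpha,E)\delta_j-\frac{\delta_{j+q}}{D(j,j+q)}-\frac{\delta_{j-q}}{D(j-q,j)} .
\end{equation}

Suppose now that $\theta$ is real, $H_\theta\ge0$ and $E=0$. The finite restrictions are positive definite, since a null vector would extend by zero to a finitely supported solution. By Fischer's inequality, the determinant of an interval is at most the product of the determinants of the pieces of any partition of it. Moreover, for $a<b$,
\begin{equation}\label{e:har}
D(a,b+1)\asymp D(a,b)\asymp D(a-1,b),\qquad D(a,b)\ge c .
\end{equation}
The comparisons follow from $D(a,b+1)+D(a,b-1)=v(\theta+b\alpha)D(a,b)$ and its analogue in $a$. The lower bound follows from them, since $D(a,b)D(a+1,b+1)\ge1$ by \eqref{e:pl}.

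\section{The dual construction}

\subsection{A factorization at rational frequencies}

Let $P/Q$ be in lowest terms, with $Q>2k$. Let $\mathcal X$ be the space of real functions of mean zero on $\Z/Q\Z$. For $f=(f_0,\dots,f_k)\in\mathcal X^{k+1}$ and $z\ne0$, define the $Q\times Q$ matrix
\[
T_f(z)=e^{f_k}\bigl(1-(zS)^{-1}\bigr)\cdots e^{f_1}\bigl(1-(zS)^{-1}\bigr)\,e^{f_0}\,(1-zS)e^{f_1}\cdots(1-zS)e^{f_k},
\]
where functions act by multiplication. It is nonnegative for $|z|=1$, and
\begin{equation}\label{e:det}
\det T_f(z)=(2-z^Q-z^{-Q})^k .
\end{equation}

For $0<z<1$, the matrix $K(z)=(-z)^{-k}T_f(z)^{-1}$ is a product of shifts, of the $e^{-f_i}$, and of $2k$ factors $(1-zS)^{-1}=\sum_{j\ge0}z^jS^j$. So its entries are positive. Let $\GM(\phi)$ be the geometric mean of a positive vector $\phi$. Shifts and the $e^{-f_i}$ preserve it. The weighted arithmetic--geometric mean inequality gives $\GM((1-zS)^{-1}\phi)\ge(1-z)^{-1}\GM(\phi)$, with equality only for constant $\phi$. Therefore
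\begin{equation}\label{e:gm}
\GM(K(z)\phi)\ge(1-z)^{-2k}\GM(\phi).
\end{equation}
For $\phi=1$, equality forces $f_k,f_{k-1},\dots,f_0$ in turn to be constant, so that $f=0$.

\begin{proposition}\label{p:fac}
Let $w(m)=2\lambda^{-1}\cos(2\pi mP/Q)$. There are $f\in\mathcal X^{k+1}$ and $p(z)=\sum_{|j|\le k}p_j(-z)^j$, with $p_j=p_{-j}$ real, $p_k=1$ and $|p_j|\le C(k)$, such that $T_f(z)=p(zS)-w$ for all $z\ne0$.
\end{proposition}

\begin{proof}
Expand $T_f(z)=\sum_{|j|\le k}g_j(-zS)^j$. The $g_j$ are positive functions, $g_{-j}(m)=g_j(m-j)$, and $\GM(g_k)=1$. Let $\Pi$ subtract the mean, and define $\Phi:\mathcal X^{k+1}\to\mathcal X^{k+1}$ by $\Phi(f)=(\Pi g_0,\dots,\Pi g_k)$. The equation
\begin{equation}\label{e:hom}
\Phi(f)=(-sw,0,\dots,0),\qquad0\le s\le1,
\end{equation}
says that $T_f(z)=p(zS)-sw$ for a real symmetric $p$ with $p_k=1$. We bound its solutions and then compute the Brouwer degree at $s=0$.

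\emph{Bound on $p$.} The polynomial $z^kp(z)$ has degree $2k$, and its extreme coefficients have modulus one. Choose $\rho\in[1/2,3/4]$ at distance at least $c(k)$ from the moduli of its roots. Then $\min_{|z|=\rho}|p|\ge c(k)\max|p_j|$, so we may assume that this minimum exceeds $2$. The matrix $p(zS)$ is normal and $|w|\le2$. Hence $p(zS)-s'w$ is invertible for $|z|=\rho$ and $0\le s'\le s$. Its determinant has winding number $-kQ$ at $s'=s$, by \eqref{e:det}, and so also at $s'=0$. Thus $p$ has winding number $-k$, and $z^kp(z)$ has no root in $|z|\le1/2$. It follows that $|p_j|\le3^{2k}$.

\emph{Bound on $f$.} We have $T_f(1)=B^*B$, where
\[
B=e^{f_0/2}(1-S)e^{f_1}\cdots(1-S)e^{f_k}=\sum_{j=0}^kb_j(-S)^j,\qquad b_j>0 .
\]
Since $\sum_jb_j(m-j)^2=g_0(m)\le C$, all $b_j$ are bounded. Since $b_0b_k=g_k=1$, so is $|\log b_0|$. Put $\sigma_i=f_i+\dots+f_k$ for $1\le i\le k$. Then
\[
\log b_0=\tfrac12f_0+\sigma_1,\qquad b_1(m)=b_0(m)\sum_{i=1}^ke^{\sigma_i(m+1)-\sigma_i(m)} .
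\]
The increments of the periodic mean-zero functions $\sigma_i$ are therefore bounded above. Hence $|f_i|\le CQ$ for all $i$.

\emph{Uniqueness at $s=0$.} Here $T_f(z)=p(zS)$, so by \eqref{e:det} all roots of $p$ lie on the unit circle. For $0<z<1$, the vector $K(z)1$ is then the constant $|z^kp(z)|^{-1}\le(1-z)^{-2k}$. So equality holds in \eqref{e:gm}, and $f=0$. Clearly $\Phi(0)=0$.

\emph{Nondegeneracy.} The derivative $\Phi'(0)$ commutes with translations. It suffices to test its complexification on $f_i(m)=\phi_i\xi^m$, where $\xi^Q=1$ and $\xi\ne1$. With $y=zS$, the corresponding variation of $T_f(z)$ is
\[
\xi^m(-\xi y)^{-k}\Bigl[\sum_{i=0}^k\phi_i(1-\xi y)^{k+i}(1-y)^{k-i}+\sum_{i=1}^k\phi_i\xi^i(1-\xi y)^{k-i}(1-y)^{k+i}\Bigr].
\]
If $\Phi'(0)f=0$, the variations of all $g_j$ vanish, so the bracket is the zero polynomial. The polynomials $(1-\xi y)^j(1-y)^{2k-j}$, $0\le j\le2k$, are linearly independent. Hence all $\phi_i$ vanish.

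The degree of $\Phi$ on a large ball is thus $\pm1$. By homotopy invariance, \eqref{e:hom} has a solution at $s=1$.
\end{proof}

\subsection{Passage to an irrational frequency}

For $\eta>0$ put $t_\eta=\lambda(2\sinh\pi\eta)^{2k}$.

\begin{proposition}\label{p:v}
For every $k\ge1$, $\lambda>1$ and irrational $\alpha$, there is $v$ of the form \eqref{e:v} such that:
\begin{enumerate}
\item[(a)] $H_\theta\ge0$ for all real $\theta$;
\item[(b)] $L_\eta(0)=\log\lambda+2\pi k\eta$ for $\eta\ge0$;
\item[(c)] $L(-t_\eta)\ge\log\lambda+2\pi\eta$ for $\eta>0$;
\item[(d)] for each $\eta>0$ there is a sequence $u$ with $|u_n|\le u_0=1$ and $H_{i\eta}u=\zeta\delta_0$, where $|\zeta|\le t_\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a convergent $P/Q$ of $\alpha$, take $f,p$ from Proposition~\ref{p:fac} and set $v_Q(\theta)=\lambda p(e^{2\pi i\theta})$. These functions have the form \eqref{e:v} with bounded coefficients. Let $v$ be a limit along a subsequence.

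Let $H^Q_\theta=v_Q(\theta+nP/Q)-S-S^{-1}$ on $\Z/Q\Z$. The Fourier transform $\psi_m=\sum_nu_ne^{2\pi imnP/Q}$ conjugates it to $\lambda p(zS)-\lambda w=\lambda T_f(z)$, where $z=e^{2\pi i\theta}$. So $H^Q_\theta\ge0$ for real $\theta$. Testing on finitely supported vectors gives (a).

We have $\det(H^Q_\theta-E)=\Delta(\theta,E)-2$, where $\Delta$ is the trace of the transfer matrix over one period. For real $\theta$ and $E\le0$ we have $\Delta\ge2$, and the spectral radius of that matrix lies in $[\Delta-2,\Delta]$. By \eqref{e:det}, $\Delta(\theta,0)-2=\lambda^Q(2\sin\pi Q\theta)^{2k}$. So the Lyapunov exponent $L^Q$ of $(P/Q,v_Q)$ satisfies $L^Q(0)=\log\lambda+O(1/Q)$, and (F1) gives $L(0)=\log\lambda$. The function $L_\eta(0)-2\pi k\eta$ is convex. It tends to $\log\lambda$ as $\eta\to\infty$, because $|v(\theta+i\eta)|\sim\lambda e^{2\pi k\eta}$ uniformly. Hence it is constant on $[0,\infty)$, which is (b).

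Now let $z=e^{-2\pi\eta}$, so that $t_\eta=\lambda z^{-k}(1-z)^{2k}$. In the Fourier basis, $(-1)^k(H^Q_{i\eta})^{-1}$ is the positive matrix $K'=\lambda^{-1}z^kK(z)$. By \eqref{e:gm}, $\GM(K'\phi)\ge\GM(\phi)/t_\eta$.

Taking for $\phi$ the Perron eigenvector, we find that $H^Q_{i\eta}$ has an eigenvalue $E$ with $|E|\le t_\eta$. The function $\det(H^Q_\theta-E)$ is a Laurent polynomial of degree $k$ in $e^{2\pi iQ\theta}$. Its extreme coefficients have modulus $\lambda^Q$, and it vanishes at $\theta=i\eta$. Since $H_\theta^Q\ge0$, Jensen's formula gives
\[
L^Q(-t_\eta)\ge\frac1Q\int_\T\log\det(H^Q_\theta+t_\eta)\dd\theta\ge\frac1Q\int_\T\log|\det(H^Q_\theta-E)|\dd\theta\ge\log\lambda+2\pi\eta .
\]
Now (c) follows from (F1).

Finally take $\phi=1$, the transform of $\delta_0$. The vector $u'=(-1)^k(H^Q_{i\eta})^{-1}\delta_0$ has the positive transform $K'1$. Hence $|u'_n|\le u'_0$ and $u_0'\ge\GM(K'1)\ge1/t_\eta$. A pointwise subsequential limit of $u'/u'_0$ gives (d).
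\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(1)]
Take $v$ from Proposition~\ref{p:v}. By (b), $L(0)=\log\lambda$ and $\omega(0)=k$. By (c),
\begin{equation}\label{e:low}
L(-t)-L(0)\ge c\,t^{1/d},\qquad0<t<1 .
\end{equation}
In view of \eqref{e:th}, this excludes $N(E)=o(E^{1/d})$. Together with (a), it also shows that $\inf\Sigma=0$.
\end{proof}

\section{Estimates at a single scale}

In Sections 4 and 5, $v$ is given by Proposition~\ref{p:v}. This section requires no arithmetic condition.

\subsection{Counting zeros}

\begin{lemma}\label{l:flat}
For $1\le R\le q$ and complex $|\theta|\le1/q$,
\[
|D(-R,R;\theta)|\preceq\lambda^{2R}\bigl(|\theta|^d+\lambda^{-R}\bigr).
\]
\end{lemma}

\begin{proof}
Restrict the equation in Proposition~\ref{p:v}(d) to $(-R,R)$ and apply Cramer's rule. At $\theta=i\eta$ this gives
\[
D(-R,R)=\zeta D(-R,0)D(0,R)+u_{-R}D(0,R)+u_RD(-R,0).
\]
With \eqref{e:up}, the lemma follows for $\theta=i\eta$, $0<\eta\le1/q$.

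Put $\rho=\min\{\lambda^{-R/d},1/q\}$. The Taylor polynomial of $D(-R,R;\cdot)$ of degree $d-1$ at zero has remainder $\preceq\lambda^{2R}|\theta|^d$. So this polynomial is $\preceq\lambda^{2R}\rho^d$ in modulus on the segment $[0,i\rho]$. Its $j$th coefficient is then $\preceq\lambda^{2R}\rho^{d-j}$ in modulus, which proves the lemma.
\end{proof}

For the rest of this section let $R=\lfloor q/(4d)\rfloor$ and $X=\{-j\alpha:0\le j<q\}\subset\T$.

\begin{lemma}\label{l:int}
Let $y_0,\dots,y_d\in\T$, and suppose that the sets $X_i=y_i+X$ are disjoint. Then for some $i$ and some $\theta\in X_i$,
\[
D(-R,q+R;\theta)\succeq\lambda^{q+2R}\prod_{l\ne i}\dist(\theta,X_l).
\]
\end{lemma}

\begin{proof}
The interval has $M=q+2R-1$ sites, and $dM\le(d+1)q-1$. So the determinant, multiplied by a suitable power of $z=e^{2\pi i\theta}$, is a polynomial $\mathcal P$ of degree exactly $(d+1)q-1$. Its leading coefficient has modulus $\lambda^M$. Lagrange interpolation at the $(d+1)q$ points $z_j$ corresponding to $\bigcup X_i$ gives
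\[
\lambda^M\le\sum_j|\mathcal P(z_j)|\prod_{j'\ne j}|z_j-z_{j'}|^{-1}.
\]
Take the largest term and apply (F4) to each $X_l$.
\end{proof}

The next lemma says that there is no well away from $\theta=0$.

\begin{lemma}\label{l:reg}
Let $\kappa=\kappa(q)\succeq1$. Suppose that $0<b-a\le2q$, that $\theta$ is real, and that $\|\theta+m\alpha\|\ge\kappa$ for all $m\in(a,b)$. Then $D(a,b;\theta)\succeq\lambda^{b-a}$.
\end{lemma}

\begin{proof}
First let $b-a\le R$, and translate so that $a=0$. Suppose that, along a subsequence, $D(0,b;y_0)\ll\lambda^b$ at a phase $y_0$ satisfying the hypothesis. By \eqref{e:har}, $b\ge cq$. Also by \eqref{e:har}, if $R_0=\lfloor\varepsilon q\rfloor$ with $\varepsilon>0$ small, then $D(R_0,b-R_0;y_0)\ll\lambda^{b-2R_0}$. Let $\rho=e^{-c'q}$ with $c'>0$ small. The derivative bound after \eqref{e:up} and Lemma~\ref{l:flat} give, for all real $\theta$,
\begin{equation}\label{e:two}
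\begin{aligned}
D(R_0,b-R_0;\theta)&\preceq\lambda^{b-2R_0}(\|\theta-y_0\|+\rho),\\
D(-R_0,R_0;\theta)&\preceq\lambda^{2R_0}(\|\theta\|+\rho)^d .
\end{aligned}
\end{equation}
We claim that, with $X_0=y_0+X$,
\begin{equation}\label{e:prod}
D(-R,q+R;\theta)\preceq\lambda^{q+2R}\bigl(\dist(\theta,X_0)+\rho\bigr)\bigl(\dist(\theta,X)+\rho\bigr)^d .
\end{equation}
Let the two distances be attained at $y_0-j_0\alpha$ and $-j_1\alpha$. The intervals $j_0+(R_0,b-R_0)$ and $j_1+(-R_0,R_0)$ lie in $(-R,q+R)$. If both distances are below $\kappa/2$, then $\|y_0+(j_1-j_0)\alpha\|<\kappa$. So $j_1-j_0\notin(0,b)$, and the two intervals are disjoint. Fischer's inequality, \eqref{e:two} and \eqref{e:up} then give \eqref{e:prod}. If one distance is at least $\kappa/2$, its factor in \eqref{e:prod} is $\succeq1$, and we use only the other interval.

By \eqref{e:sep}, at most two of the points $y_0+j\alpha$, $|j|<q$, lie in $[0,(d+3)\rho]$. So we can choose distinct $y_1,\dots,y_d\in\{\rho,2\rho,\dots,(d+2)\rho\}$ at distance at least $\rho/2$ from all these points. The sets $X_i=y_i+X$, $0\le i\le d$, are then at mutual distance at least $\rho/2$. For $\theta\in X_i$, \eqref{e:prod} yields
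\[
D(-R,q+R;\theta)\preceq\lambda^{q+2R}\prod_{l=0}^d\bigl(\dist(\theta,X_l)+\rho\bigr)\preceq\lambda^{q+2R}\rho\prod_{l\ne i}\dist(\theta,X_l).
\]
This contradicts Lemma~\ref{l:int}.

Now assume the lemma for $b-a\le\ell$, where $\ell\ge R$, and let $\ell<b-a\le3\ell/2$. Use \eqref{e:pl} with $a'=b-\ell$ and $b'=a+\ell$. The left side is $\succeq\lambda^{2\ell}$, while $D(a,a')D(b',b)\preceq\lambda^\ell$. Hence $D(a,b)\succeq\lambda^{2\ell-(b'-a')}=\lambda^{b-a}$. A bounded number of such steps reaches $2q$.
\end{proof}

\subsection{The Schur complement}

Apply Lemma~\ref{l:reg} at $\theta=0$, using \eqref{e:sep}, and then the derivative bounds. We get $\kappa_0\succeq1$, with $\kappa_0\le1/(8q)$, such that
\begin{equation}\label{e:den}
|D(0,m)|,\ |D(-m,0)|\succeq\lambda^m,\qquad1\le m\le q,\quad|\theta|,|E|\le\kappa_0 .
\end{equation}
On this complex polydisc, $F_q=\sum\varphi_{ij}\theta^iE^j$ is holomorphic and $|F_q|\preceq1$. Lemma~\ref{l:flat} and Cauchy's estimate on $|\theta|=\lambda^{-q/d}$ give
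\begin{equation}\label{e:coef}
|\varphi_{i0}|\preceq\lambda^{-q(d-i)/d},\qquad0\le i<d .
\end{equation}
For $q=q_n$ put $\mathsf a_n=\varphi_{d0}$ and $\mathsf b_n=-\varphi_{01}$. Both are real. Diagonal Green's functions increase with $E$, so $\mathsf b_n\ge1$.

\begin{lemma}\label{l:a}
We have $\mathsf a_n\succeq1$.
\end{lemma}

\begin{proof}
Suppose that $\mathsf a_n\le e^{-cq}$ along a subsequence. Let $\rho=e^{-c'q}$ with $c'>0$ small. By \eqref{e:coef}, $F_q(\theta,0)\preceq\rho^{d+1}$ for $0\le\theta\le d\rho$. By \eqref{e:diff} and \eqref{e:den}, $|F_R-F_q|\preceq\lambda^{-2R}$ there. Hence $D(-R,R;\theta)\preceq\lambda^{2R}\rho^{d+1}$ on this segment.

Take $y_i=i\rho$ for $0\le i\le d$. Fischer's inequality gives $D(-R,q+R;\theta)\preceq\lambda^{q+2R}\rho^{d+1}$ on $\bigcup(y_i+X)$. But Lemma~\ref{l:int} gives a point of this set where the determinant is $\succeq\lambda^{q+2R}\rho^d$, a contradiction.
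\end{proof}

By Lemma~\ref{l:a}, we can fix $\kappa\succeq1$ with $\kappa\le\kappa_0/4$ such that
\begin{equation}\label{e:tail}
\Bigl|\sum_{i>d}\varphi_{i0}\theta^i\Bigr|\le\tfrac12\mathsf a_n|\theta|^d,\qquad|\theta|\le2\kappa .
\end{equation}
Given a real phase $\theta_0$, call a site $j$ \emph{singular} if $\|\theta_0+j\alpha\|<\kappa$. By \eqref{e:sep}, singular sites are at least $q$ apart.

\begin{proposition}\label{p:res}
Fix $0<\gamma<\gamma'$ with $d\gamma<\log\lambda$. Suppose that every singular $j\in(a,b)$ satisfies $\|\theta_0+j\alpha\|\ge e^{-\gamma q}$ and $a+q\le j\le b-q$. Then, for complex $|\theta-\theta_0|\le e^{-\gamma'q}$ and $|E|\le e^{-d\gamma'q}$, the inverse $G_{(a,b)}$ exists and has norm $\preceq e^{d\gamma q}$ on $\ell^\infty$.
\end{proposition}

\begin{proof}
Let $u$ vanish outside $(a,b)$, and let $\phi$ be the restriction of $(H_\theta-E)u$ to $(a,b)$. Let $U$ be the maximum of $|u|$ over the singular sites.

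For a nonsingular $m\in(a,b)$, let $(a',b')$ be the largest interval around $m$ that lies in $(a,b)\cap(m-q,m+q)$ and has no singular site. The bound of Lemma~\ref{l:reg} survives an exponentially small change of $(\theta,E)$. So $|G_{(a',b')}(m,l)|\preceq\lambda^{-|m-l|}$, by \eqref{e:G} and \eqref{e:up}. Each of $a',b'$ is singular, or lies in $\{a,b\}$, or is at distance $q$ from $m$. Hence $|u_m|\preceq\|\phi\|_\infty+U+\lambda^{-q}\|u\|_\infty$, and therefore
\begin{equation}\label{e:uU}
\|u\|_\infty\preceq\|\phi\|_\infty+U .
\end{equation}

For a singular $j\in(a,b)$, the number $\theta+j\alpha$ has a representative $x$ modulo $\Z$ with $\frac12e^{-\gamma q}\le|x|\le2\kappa$. The terms in \eqref{e:coef} and the terms containing $E$ contribute $\ll|x|^d$ to $F_q(x,E)$. So $|F_q(x,E)|\succeq e^{-d\gamma q}$, by Lemma~\ref{l:a} and \eqref{e:tail}. Pairing \eqref{e:hat} with $u$ and using \eqref{e:den}, we obtain
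\[
e^{-d\gamma q}U\preceq\|\phi\|_\infty+\lambda^{-q}\|u\|_\infty .
\]
Since $\lambda^{-q}\ll e^{-d\gamma q}$, this and \eqref{e:uU} give $\|u\|_\infty\preceq e^{d\gamma q}\|\phi\|_\infty$.
\end{proof}

\begin{corollary}\label{c:del}
For $\gamma,\gamma'$ as above and real $\theta$, the restriction of $H_\theta$ to $\{j:\|\theta+j\alpha\|\ge e^{-\gamma q}\}$ is at least $e^{-d\gamma'q}$. Moreover,
\begin{equation}\label{e:Nup}
N(E)\preceq E^{1/d},\qquad E\ge\lambda^{-q}.
\end{equation}
\end{corollary}

\begin{proof}
The deleted sites are singular, so Proposition~\ref{p:res} applies to each remaining interval. The restriction to such an interval is nonnegative and has no eigenvalue in $[0,e^{-d\gamma'q}]$. The deleted sites have density $2e^{-\gamma q}$, so interlacing gives $N(e^{-d\gamma'q})\le2e^{-\gamma q}$. Applying this on an arbitrarily fine finite grid of exponents, and using monotonicity of $N$, we get \eqref{e:Nup}.
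\end{proof}

\section{Proof of Theorem~\ref{t:main}(2)}

Fix $\beta(\alpha)<\gamma_1<\gamma_2<\gamma_3<\gamma_4<d^{-1}\log\lambda$. Then $\|q_n\alpha\|\ge e^{-\gamma_1q_n}$ for large $n$. The exponent $\nu>0$ may decrease from line to line.

\subsection{Convergence of the Schur complements}

\begin{lemma}\label{l:conv}
There are $\mathsf a,\mathsf b,\nu>0$ such that, for large $n$ and $e^{-\gamma_4q_n}\le s\le e^{-\gamma_3q_{n-1}}$,
\[
|F_{q_n}(\theta,E)-\mathsf a\theta^d+\mathsf bE|\le Cs^{d+\nu},\qquad|\theta|\le s,\quad|E|\le s^d .
\]
\end{lemma}

\begin{proof}
Put $r_n=e^{-\gamma_2q_n}$ and $\mathcal D_n=\{|\theta|\le r_n,\ |E|\le r_n^d\}$. We apply Proposition~\ref{p:res} to $(0,q_{n+1})$, with $q=q_n$, $\theta_0=0$ and $(\gamma,\gamma')=(\gamma_1,\gamma_2)$. By \eqref{e:sep}, a singular $j$ in this interval has $\|j\alpha\|\ge\|q_n\alpha\|$ and $j\ge q_n$. It also has $q_{n+1}-j\ge q_n$, because
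\[
\|(q_{n+1}-j)\alpha\|<\|q_{n+1}\alpha\|+\kappa<\|q_{n-1}\alpha\| .
\]
So the hypotheses hold, and likewise for $(-q_{n+1},0)$. Thus $F_{q_{n+1}}$ is holomorphic on $\mathcal D_n$. By \eqref{e:diff} and \eqref{e:den}, for some fixed $0<\varepsilon<1$ and all $n\ge n_0$,
\begin{equation}\label{e:step}
\sup_{\mathcal D_n}|F_{q_{n+1}}-F_{q_n}|\le e^{o(q_n)}\lambda^{-2q_n}e^{d\gamma_1q_n}\le\lambda^{-q_n}\le r_n^{d+2\varepsilon}.
\end{equation}
By Cauchy's estimate, $\mathsf a_n$ and $\mathsf b_n$ converge to limits $\mathsf a$ and $\mathsf b\ge1$, with errors $O(r_n^{2\varepsilon})$. These errors are exponentially small in $q_n$, so Lemma~\ref{l:a} gives $\mathsf a>0$.

Give the monomial $\theta^iE^j$ the weight $i+dj$. Since $s\ge e^{-\gamma_4q_n}$, the terms of $F_{q_n}$ of weight less than $d$ are $O(s^{d+\nu})$, by \eqref{e:coef}. For the same reason, the terms of weight $d$ equal $\mathsf a\theta^d-\mathsf bE+O(s^{d+\nu})$. For the remaining terms write
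\[
F_{q_n}=F_{q_{n_0}}+\sum_{m=n_0}^{n-1}(F_{q_{m+1}}-F_{q_m}).
\]
The first summand contributes $O(s^{d+1})$. Since $s\le r_m/2$, \eqref{e:step} shows that the $m$th difference contributes at most
\[
Cr_m^{d+2\varepsilon}(s/r_m)^{d+1}\le Cr_m^\varepsilon s^{d+\varepsilon}.
\]
Summing over $m$ proves the lemma.
\end{proof}

\subsection{The IDS asymptotics}

Let $E>0$ be small, and choose $q=q_n$ with
\[
e^{-d\gamma_4q_n}<E\le e^{-d\gamma_4q_{n-1}} .
\]
We work at phase zero. Let $x_j\in(-1/2,1/2]$ represent $j\alpha$, and put $Z=\{j:|x_j|<e^{-\gamma_3q_{n-1}}\}$. By \eqref{e:sep}, points of $Z$ are at least $q$ apart, and $\|(j+m)\alpha\|\ge1/(4q)$ for $j\in Z$ and $0<|m|<q$.

Use Corollary~\ref{c:del} at the scale $q_{n-1}$, with $\gamma=\gamma_3<\gamma'<\gamma_4$. The restriction $H'$ of $H_0$ to $\Z\setminus Z$ satisfies $H'\ge K_nE$, where $K_n\to\infty$. So on an interval of length at most $q$ that avoids $Z$, the ratio of the determinants at energies $E$ and $0$ lies in $[(1-1/K_n)^q,1]$. In particular, it is $\succeq1$. By Lemma~\ref{l:reg} and \eqref{e:up}, at energy $E$ we have
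\[
D(j,j+q),\ D(j-q,j)\succeq\lambda^q,\qquad0\le\chi_j\preceq1,\qquad j\in Z .
\]

Restrict $H_0$ and $H'$ to a long interval $I=(a,b)$ with $a,b\in Z$. For a real vector $y$ on $Z\cap I$, put $u=\sum y_j\chi_j$. Then $u=y$ on $Z\cap I$ and $\|u\|\preceq\|y\|$. By \eqref{e:hat},
\[
(H_0-E)u=\sum F_q(x_j,E)y_j\delta_j+\phi,\qquad\|\phi\|\preceq\lambda^{-q}\|y\| .
\]
Let $\phi'$ be the restriction of $\phi$ to $I\setminus Z$. The Schur complement of $H_0-E$ onto $Z\cap I$ is the minimum of the quadratic form of $H_0-E$ over all extensions of $y$. It equals
\[
\sum F_q(x_j,E)y_j^2+\langle u,\phi\rangle-\langle\phi',(H'-E)^{-1}\phi'\rangle .
\]
The last two terms have total modulus at most $e^{o(q)}(\lambda^{-q}+\lambda^{-2q}/E)\|y\|^2\le E^{1+\nu}\|y\|^2$.

Since $H'>E$, the number of eigenvalues of $H_0$ on $I$ below $E$ is the negative index of this form. So $N(E)$ lies between the densities of the two sets
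\[
\{j\in Z:F_q(x_j,E)<\pm E^{1+\nu}\}.
\]
Apply Lemma~\ref{l:conv} with $s=\max\{|x_j|,E^{1/d}\}$. Each of the two sets lies between two sets of the form
\[
\bigl\{j:|x_j|<(\mathsf bE/\mathsf a)^{1/d}(1+O(E^\nu))\bigr\},
\]
and these are contained in $Z$ because $\gamma_3<\gamma_4$. Equidistribution of $j\alpha$ gives
\[
N(E)=2(\mathsf bE/\mathsf a)^{1/d}\bigl(1+O(E^\nu)\bigr),
\]
which is Theorem~\ref{t:main}(2).\qed

\section{Proofs of Theorems~\ref{t:obs} and~\ref{t:main}(3)}

\subsection{A semiclassical estimate}

The following estimate says that, below the tunneling energy $e^{-Lq}$, the IDS falls off faster than a square root until it is nearly as small as $\|q\alpha\|$.

\begin{proposition}\label{p:semi}
Let $v$ be real analytic, with $H_\theta\ge0$ for real $\theta$ and $L=L(0)>0$. Fix $0<\beta_1<\beta_2$ and $L<\gamma<\Gamma$. There is $c>0$ such that, for every large denominator $q$ with $\|q\alpha\|\le e^{-\beta_2q}$, and with $t=e^{-Lq}$,
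\[
N(E)\le e^{-\beta_1q}+e^{-cq}(E/t)^{1/2}N(t),\qquad e^{-\Gamma q}\le E\le e^{-\gamma q}.
\]
\end{proposition}

\begin{proof}
Replace $v$ by a trigonometric polynomial $\tilde v\ge v$ of degree $q^2$ that is within $e^{-cq^2}$ of $v$ on a fixed strip. Its IDS satisfies $N(E)\le\tilde N(2E)$ and $\tilde N(t)\le N(t)$. Transfer matrices of length $O(q)$ change by $O(e^{-cq^2})$, so \eqref{e:up}, \eqref{e:har} and (F3) remain available. After a slight decrease of $\gamma$, we may therefore assume that $v$ has degree at most $q^2$. We may also assume that $N(E)>e^{-\beta_1q}$. In this proof, all determinants and all $\chi_j$ are taken at energy zero.

\emph{Step 1: reduction to $q\Z$.} Let $\xi\in(-1/2,1/2)$ represent $q\alpha$. Define functions of the phase by
\[
\tau=\frac1{D(0,q)},\qquad W=\frac{D(-q,q)-D(-q,0)-D(0,q)}{D(-q,0)},
\]
\[
M=\|\chi_0\|^2,\qquad Y=\sum_{m=0}^{q-1}D(m,m+q).
\]
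Then $1\le Y\preceq1/t$, and $F_q(\theta,0)=\tau(\theta)+\tau(\theta-\xi)+\tau(\theta)W(\theta)$. A subscript $j$ on $\tau,W,M$ means evaluation at $\theta+j\xi$. For finitely supported real $y$, put $u_y=\sum y_j\chi_{jq}$. By \eqref{e:hat}, $H_\theta u_y$ is supported on $q\Z$, and
\begin{equation}\label{e:form}
\langle u_y,H_\theta u_y\rangle=\sum_j\tau_j\bigl[(y_{j+1}-y_j)^2+W_jy_j^2\bigr].
\end{equation}
Also $\|u_y\|^2\le2\sum M_jy_j^2$, and $\|u_y\|^2\ge\sum M_jy_j^2$ if $y\ge0$.

The functions $D(a,b)$ with $-q\le a<b\le2q$ are trigonometric polynomials of degree $O(q^3)$ with values in $[c,C^q]$. Cutting at dyadic levels, we partition $\T$ into at most $q^C$ arcs of length at most $1/2$, with two properties. On each arc, each of these determinants varies by a factor of at most two. On each arc, either $|W|\le E$, or $W$ has constant sign and varies by a factor of at most two. A subscript $J$ denotes the value at the midpoint of the arc $J$.

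We claim that if $\theta$ and $\theta\pm\xi$ lie in one arc, then
\begin{equation}\label{e:mass}
M\le C\tau Y,\qquad\text{and}\qquad M\ge c\tau Y\ \text{ if }|W|\le1 .
\end{equation}
Indeed, for $0\le m<q$, \eqref{e:pl} gives
\begin{align*}
D(0,q)D(m,m+q)&=D(0,m)D(q,m+q)+D(0,m+q)D(m,q),\\
D(0,m+q)D(q,2q)&=D(0,q)D(m+q,2q)+D(0,2q)D(q,m+q).
\end{align*}
A translation by $q$ shifts the phase by $\xi$, so it changes a determinant by a factor of at most two. Hence
\[
\tau D(m,m+q)\asymp\chi_0(m)^2+\chi_0(m-q)^2+\frac{D(-q,q)}{D(-q,0)}\chi_0(m)\chi_0(m-q).
\]
The quotient here lies in $(0,W+3]$. Summing over $m$ proves \eqref{e:mass}.

\emph{Step 2: an upper bound for $N(E)$.} By \eqref{e:G}, \eqref{e:up} and \eqref{e:har}, the trace of $G_{(0,q)}$ is $\preceq1/t$ at every real phase. So $H_\theta>2E$ on vectors that vanish on $q\Z$. Write a finitely supported $u$ as $u_y+u'$, with $u'$ of this kind. Then
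\[
\langle u,(H_\theta-E)u\rangle\ge\langle u_y,H_\theta u_y\rangle-4E\sum M_jy_j^2 .
\]
A \emph{passage} through an arc $J$ is a maximal string of consecutive $j$ with $\theta+j\xi\in J$. The indices in such passages have density $|J|$, and the passages themselves have density at most $|\xi|$. Impose $y_j=0$ at both ends of every passage. This lowers the negative index by at most two per passage, and it decouples the passages. By \eqref{e:form} and \eqref{e:mass}, on a passage of length $\ell$ through $J$ the form is at least
\[
\sum\tau_j\bigl[(y_{j+1}-y_j)^2+(W_j-C_0EY_J)y_j^2\bigr],\qquad\tau_j\asymp\tau_J,
\]
for some $C_0\ge1$. The $i$th eigenvalue of the Dirichlet Laplacian on the passage is at least $c(i/\ell)^2$.

Call $J$ \emph{active} if $|W|\le2C_0EY_J$ on $J$. In that case the negative index is at most $C\ell\sqrt{EY_J}$. Otherwise $W$ has constant sign and $|W|\ge C_0EY_J$ on $J$. If $W>0$, the index is zero. If $W<0$, we test \eqref{e:form}, which is nonnegative, on a tent function. This gives $|W|\le C\ell^{-2}$, so the index is at most $C$. Altogether,
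\[
qN(E)\le q^C|\xi|+C\sum_{J\text{ active}}|J|\sqrt{EY_J}.
\]
Since $|\xi|\ll N(E)$, there is an active arc $J$ with
\begin{equation}\label{e:J}
|J|\sqrt{EY_J}\succeq N(E).
\end{equation}
As $EY_J\preceq E/t\ll1$, we have $|\xi|\ll|J|$ and $|W|\le1$ on $J$.

\emph{Step 3: the arc $J$ is short.} Pair \eqref{e:hat} with the solution $m\mapsto D(0,m)$. For $j\ge1$ this gives $D(0,(j+1)q)\le(W_j+3)D(0,jq)$, provided $\theta+j\xi$ and $\theta+(j-1)\xi$ lie in $J$. So for each fixed $j$ we have $D(0,jq)\preceq e^{Lq}$ on the middle half of $J$. By \eqref{e:har}, the transfer matrix across $(0,jq)$ obeys the same bound. Taking $j$ to be a large constant, we get $|J|\le e^{-c_1q}$ from (F3).

\emph{Step 4: dilation.} Let $K=e^{\varepsilon q}$ with $0<\varepsilon<c_1/2$. Let $J^*$ be the arc of length $K|J|$ concentric with $J$. The functions $Y$, $D^-=D(-q,0)$ and $WD^-$ are holomorphic and bounded by $C^q$ on a fixed strip. Since $|J^*|\le e^{-c_1q/2}$, on $J^*$ they are within $e^{-2\Gamma q}$ of polynomials whose degree $h$ is independent of $q$ and $\varepsilon$.

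The Chebyshev bound for the growth of a polynomial gives $|W|D^-\le CK^hEY_JD^-_J$ on $J^*$. By the Remez inequality, both $Y\ge cY_J$ and $D^-\ge cD^-_J$ hold on at least half of $J^*$. So there is an arc $J'\subset J^*$, contained in one arc of the partition, such that
\[
|J'|\succeq K|J|,\qquad\text{and}\qquad Y\ge cY_J,\quad|W|\le CK^hEY\quad\text{on }J' .
\]
Choose $\varepsilon$ with $h\varepsilon<\gamma-L$. Then $|W|\ll tY\preceq1$ on $J'$, so both parts of \eqref{e:mass} apply there.

\emph{Step 5: a lower bound for $N(t)$.} Let $\ell_0=\lceil C_1(tY_{J'})^{-1/2}\rceil$. Consider a tent $y_j=(\ell_0-|j-j_0|)_+$ whose $2\ell_0+1$ indices lie in one passage through $J'$. By \eqref{e:form} and \eqref{e:mass},
\[
\frac{\langle u_y,H_\theta u_y\rangle}{\|u_y\|^2}\le C\,\frac{\ell_0^{-2}+\sup_{J'}|W|}{Y_{J'}}<t
\]
if $C_1$ is large. Disjoint strings of indices give vectors $u_y$ whose supports are at distance at least two. By the min--max principle,
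\[
qN(t)\ge\frac{|J'|}{2\ell_0+1}-|\xi| .
\]
Since $tY_{J'}\preceq1$, we have $\ell_0\preceq(tY_{J'})^{-1/2}$. By \eqref{e:J}, the first term on the right is then
\[
\succeq K|J|\sqrt{tY_J}\succeq K(t/E)^{1/2}N(E),
\]
and $|\xi|$ is negligible beside it. The proposition follows with $c=\varepsilon/2$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{t:obs}]
After adding a constant to $v$, and replacing $v$ by $-v$ if necessary, we have $E_0=\inf\Sigma=0$. Then $N(E)=E^{s+o(1)}$ as $E\downarrow0$. Suppose that $sL(0)<\beta(\alpha)$. Choose $\gamma>L(0)$ and $\beta_1,\beta_2$ with $s\gamma<\beta_1<\beta_2<\beta(\alpha)$. Proposition~\ref{p:semi} applies to $E=e^{-\gamma q}$ for infinitely many $q$. But $e^{-\beta_1q}\ll N(E)$, and since $s\le1/2$,
\[
e^{-cq}(E/t)^{1/2}N(t)\preceq e^{-cq}E^s\ll N(E).
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(3)]
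Let $L=\log\lambda<d\beta(\alpha)$, and suppose that $d^-(N,0)>0$. Then $N(E)\le CE^s$ for some $s>0$. Choose $\gamma_0>L$ and $\beta_1,\beta_2$ with $\gamma_0/d<\beta_1<\beta_2<\beta(\alpha)$. Put $\gamma=L+(\gamma_0-L)/4$, and take $\Gamma>\max\{\gamma_0,\gamma_0/(sd)\}$. Let $q$ be a large denominator with $\|q\alpha\|\le e^{-\beta_2q}$. Put $t=e^{-Lq}$ and $t_0=e^{-\gamma_0q}$.

We split the integral \eqref{e:th} for $L(-t_0)-L(0)$ at $e^{-\Gamma q}$ and $e^{-\gamma q}$. The first part is at most $Ce^{-s\Gamma q}$. By Proposition~\ref{p:semi} and \eqref{e:Nup}, the second part is
\[
\preceq e^{-\beta_1q}+e^{-cq}(t_0/t)^{1/2}t^{1/d}.
\]
By \eqref{e:Nup}, the third part is
\[
\preceq\int_{e^{-\gamma q}}^\infty\frac{t_0(E+t)^{1/d}}{E^2}\dd E\le Ct_0e^{\gamma q}t^{1/d}=C(t_0/t)^{3/4}t^{1/d}.
\]
Since $d\ge2$, each part is $\ll t_0^{1/d}$. This contradicts \eqref{e:low}.
\end{proof}

Corollary~\ref{c:iff} follows from Theorem~\ref{t:main}(2) and from Theorem~\ref{t:obs} with $s=1/(2k)$.

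\end{document}
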